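\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bn}{{\mathbb{N}}}
\newcommand{\bz}{{\mathbb{Z}}}
\newcommand{\br}{{\mathbb{R}}}
\newcommand{\bc}{{\mathbb{C}}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Jacobi operators with arbitrary background]
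{Perturbation determinants and critical Lieb--Thirring inequalities for Jacobi operators with arbitrary background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the determinant of a complex, trace class perturbation of an arbitrary self-adjoint Jacobi operator in terms of the
diagonal of its Green matrix. We deduce that a Lieb--Thirring inequality in a spectral gap holds for all self-adjoint,
tridiagonal, trace class perturbations if and only if it holds for perturbations of a single diagonal entry. The result is applied
to the Nevai conjecture on sets with infinitely many gaps. The conjecture fails for homogeneous sets in general, and holds for the
subcritical almost Mathieu operator with Diophantine frequency. For a symmetric Cantor set of positive measure with ratios $\ep_k$
it holds if and only if $\sum k\ep_k<\infty$.
\end{abstract}

\maketitle

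\section*{Introduction}

The eigenvalues created by a trace class perturbation of the discrete Laplacian $J_0$ are well understood. For self-adjoint Jacobi
operators $J$, Hundertmark and Simon \cite{husi02} proved the {\it critical Lieb--Thirring inequality}
\begin{equation}\label{hs}
\sum_{\lambda\in\sigma_d(J)}\dist(\lambda,[-2,2])^{1/2}\le C\|J-J_0\|_1 .
\end{equation}
The exponent $1/2$ cannot be lowered, and it is exactly what Killip and Simon \cite{kisi03} needed to prove the {\it Nevai conjecture}:
the spectral measure of such $J$ satisfies the Szeg\H{o} condition. For complex perturbations, Golinskii \cite{go21} estimated the
perturbation determinant by means of the Jost solutions and obtained
\begin{equation}\label{gol}
\sum_{\lambda\in\sigma_d(J)}\frac{\dist(\lambda,[-2,2])}{|\lambda^2-4|^{(1-\ep)/2}}\le C(\ep)\Delta, \qquad 0<\ep<1,
\end{equation}
where $\Delta=\|J-J_0\|_1$ for diagonal perturbations. He also showed that $\ep=0$ is impossible.

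Replacing $J_0$ with another background has proved difficult at the critical exponent. The analogue of \eqref{hs} is due to Damanik,
Killip and Simon \cite{dks10} for periodic backgrounds with all gaps open, and to Frank, Simon and Weidl \cite{fsw08} for the outer
edges of the spectrum, provided there is a ground state bounded above and below. Frank and Simon \cite{frsi11} treated all finite gap
backgrounds, and thereby proved the Nevai conjecture for finite gap sets. Their argument uses Bloch waves that depend smoothly on the
quasimomentum in a band adjacent to the gap. A Cantor spectrum has no bands, and, to our knowledge, only non-critical bounds are
available there, see Christiansen and Zinchenko \cite{chzi17} (cf.\ \cite{husi08}). In this paper we solve the problem in a gap of an
{\sl arbitrary} background.

Let $H$ be a bounded, self-adjoint Jacobi operator on $\ell^2(\bn)$ or $\ell^2(\bz)$,
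$$ (Hu)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}, \qquad a_n>0, \quad b_n\in\br $$
($u_0=0$ in the first case). Denote by $G_{nm}(z)$ the entries of $G(z):=(H-z)^{-1}$ in the standard basis $\{e_n\}$, and let $G_n:=G_{nn}$.
The background enters our bounds only through the vertical maximal functions
$$ G_n^*(z):=\sup_{y>0}|G_n(z+iy)|, \quad \im z\ge0, \qquad G_n^*(\bar z):=G_n^*(z). $$
We study $J=H+V$, where $V=(V_{nm})$ is always a {\sl tridiagonal} matrix of the trace class $\cs_1$. Put
$$ d_n:=\frac12\sum_m\bigl(|V_{nm}|+|V_{mn}|\bigr), \qquad \|V\|_1\le\sum_n d_n\le 3\|V\|_1. $$
Eigenvalues are counted with their algebraic multiplicities.

The first result concerns the perturbation determinant $L(z):=\det(I+VG(z))$.

\begin{theorem}\label{thdet}
For each complex $V$ and $z\notin\sigma(H)$
\begin{equation}\label{detb}
|L(z)|\le\prod_{n,m}\Bigl(1+6|V_{nm}|\sqrt{G_n^*(z)G_m^*(z)}\Bigr)\le\exp\Bigl(6\sum_n d_nG_n^*(z)\Bigr).
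\end{equation}
\end{theorem}

For $H=J_0$ one has $G_n^*(z)\le2|z^2-4|^{-1/2}$, and \eqref{detb} has the form of the key bound in \cite{go21}. It carries \eqref{gol}
over to all finite gap backgrounds, see Corollary \ref{corcom}.

Applied to {\sl pure imaginary} perturbations, \eqref{detb} also leads to our main theorem. By a {\it gap} we mean a component of
$\br\setminus\sigma(H)$, bounded or not, and by a {\it weight} a continuous, strictly increasing function $\p$ on $[0,\infty)$ with $\p(0)=0$.
We write $r(x):=\dist(x,\sigma(H))$.

\begin{theorem}\label{thlt}
There is an absolute constant $C$ such that for each $H$, each gap $\gamma$, each weight $\p$, and each self-adjoint $V$
\begin{equation}\label{mainlt}
\sum_{\lambda\in\sigma(J)\cap\gamma}\p(r(\lambda))\le C\sum_n d_n\,\sup_{x\in\gamma}\,\p(r(x))\,G_n^*(x).
\end{equation}
\end{theorem}

This gives a description of all trace class Lieb--Thirring inequalities in a gap.

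\begin{corollary}\label{coriff}
Given $H$, $\gamma$, and $\p$, the following are equivalent.

$(a)$. There is $A$ such that $\sum_{\lambda\in\sigma(J)\cap\gamma}\p(r(\lambda))\le A\|V\|_1$ for all self-adjoint $V$.

$(b)$. The same holds for all $V=v\langle\cdot,e_n\rangle e_n$, $v\in\br$.

$(c)$. $\sup_n\sup_{x\in\gamma}\p(r(x))|G_n(x)|<\infty$.
\end{corollary}

\begin{remark}\label{remhol}
Suppose that the spectral measures $\nu_n$ of $H$ and $e_n$ satisfy $\nu_n([x,x+t])\le A\sqrt t$ for all $n,x,t$. Then
$G_n^*(x)\le CA\,r(x)^{-1/2}$, so the analogue of \eqref{hs} holds in every gap with one and the same constant. By Avila and
Jitomirskaya \cite{avji11}, this applies to the almost Mathieu operator
\begin{equation}\label{amo}
a_n=1, \quad b_n=2\kappa\cos2\pi(\theta+n\alpha), \qquad 0<\kappa<1, \quad \alpha \text{ Diophantine}.
\end{equation}
\end{remark}

Since the constant in \eqref{mainlt} is absolute, we can sum over infinitely many gaps, and address the Nevai conjecture.
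Let $E\subset\br$ be a compact set which is {\it homogeneous}: $|E\cap(x-t,x+t)|\ge ct$ for all $x\in E$, $0<t<1$, and some $c>0$.
Let $\omega$ be its equilibrium measure, and $g$ the Green function of $\overline\bc\setminus E$ with the pole at infinity.
The {\it isospectral torus} $\ct_E$ consists of the two-sided $H$ with $\sigma(H)=E$ and $\re G_n(x+i0)=0$ a.e.\ on $E$ for all $n$.
We denote by $H_+$ the restriction of $H$ to $\ell^2(\bn)$. A self-adjoint, semi-infinite Jacobi operator $J$ with $\sigma_{ess}(J)=E$ and
the spectral measure $\nu$ belongs to the {\it Szeg\H{o} class} if
$$ \cb(J):=\sum_{\lambda\in\sigma(J)\setminus E}g(\lambda)<\infty, \qquad \cz(J):=\int_E\log\frac{d\nu_{ac}}{d\omega}\,d\omega>-\infty. $$
For such $J$ the orthogonal polynomials have the asymptotics of Peherstorfer and Yuditskii \cite{peyu03}. We say that $E$ has the
{\it Nevai property} if $J$ belongs to the Szeg\H{o} class whenever $J-H_+\in\cs_1$ for some $H\in\ct_E$.

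Let $\{\gamma_j\}$ be the components of $(\min E-1,\max E+1)\setminus E$, so the two outer gaps are cut down to unit length. Put
\begin{equation}\label{lam}
\Lambda_j:=\prod_{k\ne j}\Bigl(1+\frac{|\gamma_k|}{\dist(\gamma_j,\gamma_k)}\Bigr).
\end{equation}
Products of this kind go back to Craig \cite{cr89}.

\begin{theorem}\label{thnev}
Let $E$ be a homogeneous set.

$(i)$. If $\Lambda:=\sum_j|\gamma_j|\Lambda_j<\infty$, then $E$ has the Nevai property. Moreover, for each $H\in\ct_E$ and each self-adjoint $V$
\begin{equation}\label{ltgreen}
\sum_{\lambda\in\sigma(H+V)\setminus E}g(\lambda)\le C\Lambda\|V\|_1
\end{equation}
with an absolute constant $C$.

$(ii)$. If $\Lambda_j=\infty$ for some $j$, then $E$ does not have the Nevai property. There is $H\in\ct_E$ such that
$\cb(H_++v)=\infty$ and $\cz(H_++v)=-\infty$ for a dense $G_\delta$ set of real potentials $v\in\ell^1(\bn)$.
\end{theorem}

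For finite gap sets, $(i)$ is the theorem of Frank and Simon. By $(ii)$, that theorem is false already for
$E=\{0\}\cup\bigcup_{k\ge0}[2^{-2k-1},2^{-2k}]$.

The two conditions meet for the standard example of a homogeneous set. Let $E(\{\ep_k\})$ be the Cantor set obtained from $[0,1]$ by removing,
at the $k$-th step, the middle open part of relative length $\ep_k\in(0,1)$ from each of the $2^{k-1}$ remaining intervals. It has positive
measure if and only if $\sum\ep_k<\infty$, and then it is homogeneous.

\begin{theorem}\label{thcan}
Let $\sum\ep_k<\infty$. The set $E(\{\ep_k\})$ has the Nevai property if and only if $\sum k\ep_k<\infty$.
\end{theorem}

We use no information on solutions of the background equation, except that the transfer polynomials have real zeros. The usual
Birman--Schwinger bound loses a logarithm at the critical exponent. To avoid the loss, we split the lattice into cells adapted to the
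perturbation, an idea that Weidl \cite{we96} used for the free Schr\"odinger operator. Neumann bracketing, on which his proof rests, does not
work in a gap. In its place we measure a cell by the number of its Dirichlet eigenvalues near the edge of the gap, and show that the Green
matrix decays exponentially in this number.

\section{The Green matrix and the perturbation determinant}
\label{s1}

For a finite interval $Q$ of the lattice, $P_Q$ is the orthogonal projection onto $\ell^2(Q)$, and $H_Q$ is the restriction of $P_QHP_Q$ to
$\ell^2(Q)$. We write $(n,m)$ for the interval $\{l: n<l<m\}$.

Let $\im z\ne0$. Recall (see \cite[Chapters 1, 2]{te00}) that the symmetric matrix $G(z)$ has the form
\begin{equation}\label{pair}
G_{nm}=\psi_n^-\psi_m^+, \quad n\le m, \qquad a_n(\psi_n^-\psi_{n+1}^+-\psi_{n+1}^-\psi_n^+)=1,
\end{equation}
where $\psi^\pm$ are the Weyl solutions of $H\psi=z\psi$ (on the half-line $\psi^-$ is the Dirichlet solution). They do not vanish, since
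$\im G_n\ne0$. As a function of $m$, the expression $p_{nm}:=\psi_n^-\psi_m^+-\psi_m^-\psi_n^+$ is the solution with $p_{nn}=0$,
$p_{n,n+1}=1/a_n$. Hence, for $n<m$,
\begin{equation}\label{iden}
G_{nm}(G_{nm}-p_{nm})=G_nG_m, \qquad p_{nm}(z)=\frac{\det(z-H_{(n,m)})}{a_n\cdots a_{m-1}}\,.
\end{equation}

The diagonal of $G(z)$ may be small at a given point while the other entries are not. The maximal function repairs this defect.

\begin{proposition}\label{proff}
For all $n,m$ and $z\notin\sigma(H)$
\begin{equation}\label{off}
|G_{nm}(z)|\le3\sqrt{G_n^*(z)G_m^*(z)}.
\end{equation}
\end{proposition}
\begin{proof}
By symmetry, continuity, and the inequality $G_n^*(x+iy)\le G_n^*(x)$, we may assume that $\im z>0$ and $n<m$.
Put $M^2:=G_n^*(z)G_m^*(z)$. By \eqref{iden},
$$ |G_{nm}|\,|G_{nm}-p_{nm}|\le M^2 $$
on the ray $\{z+iy: y\ge0\}$. If $|p_{nm}(z)|\le2M$, this gives $|G_{nm}(z)|\le(1+\sqrt2)M$.

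Let $|p_{nm}(z)|>2M$. The zeros of $p_{nm}$ are real, so $|p_{nm}|>2M$ on the whole ray. The continuous function $f:=G_{nm}/p_{nm}$
satisfies $|f(f-1)|<1/4$ there, and so $\re f\ne1/2$. Since $f\to0$ at infinity, $\re f(z)<1/2$. This means that
$|G_{nm}(z)|<|G_{nm}(z)-p_{nm}(z)|$, whence $|G_{nm}(z)|\le M$.
\end{proof}

{\it Proof of Theorem \ref{thdet}}.

As above, we may assume that $\im z\ne0$. By continuity of the determinant in $\cs_1$, we may also assume that $V$ has finitely many nonzero
entries $v_i=V_{n_im_i}$. Then
\begin{equation}\label{expan}
L(z)=\det\bigl(\delta_{ij}+v_iG_{m_in_j}\bigr)=\sum_S\ \prod_{i\in S}v_i\cdot\det\bigl(G_{m_in_j}\bigr)_{i,j\in S},
\end{equation}
the sum being taken over all sets $S$ of indices. Each determinant on the right is either zero or, up to sign, a minor of $G$.

Put $x_n:=\psi_n^-/\sqrt{3G_n^*}$, $y_n:=\psi_n^+/\sqrt{3G_n^*}$, and consider the symmetric matrix with the entries $x_ny_m$, $n\le m$.
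Its minors are given by the formula for single-pair matrices \cite[Chapter II]{gakr}. Take the rows $i_1<\dots<i_k$ and the columns
$j_1<\dots<j_k$, and let $s_l:=\min(i_l,j_l)$, $t_l:=\max(i_l,j_l)$. The minor vanishes unless $t_l<s_{l+1}$ for all $l<k$, and then it equals
$$ x_{s_1}\,y_{t_k}\prod_{l=1}^{k-1}\bigl(x_{s_{l+1}}y_{t_l}-x_{t_l}y_{s_{l+1}}\bigr). $$
By \eqref{off}, $|x_ny_m|\le1$ for $n\le m$. So the nondecreasing sequence $X_n:=\sup_{l\le n}|x_l|$ satisfies $|x_n|\le X_n$ and
$|y_n|\le 1/X_n$. The modulus of the minor is therefore at most
$$ \frac{X_{s_1}}{X_{t_k}}\prod_{l=1}^{k-1}\frac{2X_{s_{l+1}}}{X_{t_l}}=2^{k-1}\prod_{l=1}^k\frac{X_{s_l}}{X_{t_l}}\le2^k. $$
Hence the term in \eqref{expan} that corresponds to $S$ is bounded by $\prod_{i\in S}6|v_i|(G_{n_i}^*G_{m_i}^*)^{1/2}$, and the first
inequality in \eqref{detb} follows. The second one is a consequence of $2(G_n^*G_m^*)^{1/2}\le G_n^*+G_m^*$. \qed

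\smallskip

Here is the extension of \eqref{gol}. Its hypothesis holds for $J_0$ and, by \eqref{prod} below, for all $H\in\ct_E$ with a finite gap set $E$.
In the earlier bound for this case \cite{chzi17b} the distance to $E$ has an exponent larger than one.

\begin{corollary}\label{corcom}
Let $E=\sigma(H)$ be a finite union of disjoint, nondegenerate intervals, $\partial E$ the set of their endpoints, and
$|G_n(z)|\le A\dist(z,\partial E)^{-1/2}$ for all $n$ and $z\notin E$. Then for each complex $V$ and $\ep\in(0,1)$
$$ \sum_{\lambda\in\sigma(J)\setminus E}\frac{\dist(\lambda,E)}{\dist(\lambda,\partial E)^{(1-\ep)/2}}\le C(\ep,E,A)\|V\|_1. $$
\end{corollary}
\begin{proof}
The left side is lower semicontinuous in $V$, so let $V$ be finitely supported. In an orthonormal Schur system $\{f_k\}$ of $J$ we have
$\lambda_k=\langle Hf_k,f_k\rangle+\langle Vf_k,f_k\rangle$. So the distances from the eigenvalues to the convex hull of $E$ sum up to at
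most $\|V\|_1$, and it suffices to consider the eigenvalues in a fixed bounded set.

Let $E_s:=E+[-s,s]$, $0<s\le s_0<1$, with $s_0$ so small that no gap closes. By the explicit formula \eqref{prod}, the Green function
$g_s$ and the equilibrium measure $\omega_s$ of $E_s$ satisfy, uniformly in $s$ and on bounded sets,
$$ g_s(z)\ge c\,\frac{\dist(z,E_s)}{\dist(z,\partial E_s)^{1/2}}\,, \qquad d\omega_s\le \frac{C\,dx}{\dist(x,\partial E_s)^{1/2}}\,. $$
By \eqref{detb}, $\log|L(z)|\le C\|V\|_1\dist(z,\partial E)^{-1/2}$, and $L$ has at most power growth at $\partial E$. The zeros of $L$
are the eigenvalues of $J$, and $L(\infty)=1$. So Jensen's inequality in $\overline\bc\setminus E_s$ gives
$$ \sum_\lambda g_s(\lambda)\le C\|V\|_1\int\frac{d\omega_s(x)}{\dist(x,\partial E)^{1/2}}\le C\|V\|_1\log\frac2s\,. $$
If $\dist(\lambda,\partial E)\ge2s$, then $g_s(\lambda)\ge c\dist(\lambda,E)\dist(\lambda,\partial E)^{-1/2}$. It remains to multiply by
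$s^{\ep/2}$ and to sum over $s=2^{-k}s_0$, $k\ge0$.
\end{proof}

\section{Birman--Schwinger operators and the Lieb--Thirring inequality}
\label{s2}

In this section $V$ is self-adjoint, and $C,c$ are positive absolute constants. The left side of \eqref{mainlt} is lower semicontinuous in $V$,
and truncation of $V$ does not increase $d_n$. So we assume that $V$ is finitely supported. Put
$$ D:=\diag(d_n), \qquad K(x):=D^{1/2}G(x)D^{1/2}, \qquad K_Q(x):=P_QK(x)P_Q, \quad x\in\gamma. $$
For a self-adjoint operator $K$ of finite rank, $\fn(s,K)$ is the number of its eigenvalues of modulus at least $s$.
We begin with a form of the Birman--Schwinger principle.

\begin{proposition}\label{prbs}
The operator $J$ has at most $2\fn(1,K(x_1))+2\fn(1,K(x_2))$ eigenvalues in $[x_1,x_2]\subset\gamma$.
\end{proposition}
\begin{proof}
As $-D\le V\le D$, we have $V=D^{1/2}SD^{1/2}$ with $S=S^*$, $\|S\|\le1$. Let $\Pi$ project onto the orthogonal complement of all
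eigenvectors counted by $\fn(1,K(x_i))$, $i=1,2$, and let $\widetilde V:=D^{1/2}\Pi S\Pi D^{1/2}$. Since $\|\Pi K(x_i)\Pi\|<1$, the points
$x_i$ are in the resolvent set of $H+t\widetilde V$ for $0\le t\le1$. By continuity, $H+\widetilde V$ has no spectrum in $[x_1,x_2]$.
The rank of $V-\widetilde V$ is at most twice the rank of $I-\Pi$, and the claim follows.
\end{proof}

Let $\gamma=(\beta-2R,\beta)$. We deal with the right half of $\gamma$; the left one is handled by going over to $-H$, $-V$, conjugated
by $\diag((-1)^n)$. If $\gamma=(-\infty,\beta)$, we take $R$ arbitrarily large. Put
$$ \Gamma_n(r):=G_n^*(\beta+ir), \qquad 0<r\le R. $$

We shall repeatedly use the following elementary bound. Let $F(z)=\int(t-z)^{-1}d\nu(t)$ with a finite measure $\nu\ge0$. Then
\begin{equation}\label{harn}
|z-\zeta|\le A\min\bigl(\im\zeta,\dist(z,\supp\nu)\bigr) \ \Rightarrow \ |F(z)-F(\zeta)|\le A(1+A)\im F(\zeta),
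\end{equation}
because $|t-\zeta|\le(1+A)|t-z|$ on $\supp\nu$. Compare $z+iy$ with $\zeta=\beta+i(r+y)$, and then $\beta+iy$, $y\ge r$, with
$\zeta=\beta-r+iy$. This gives
\begin{equation}\label{comp}
G_n^*(z)\le C\Gamma_n(r) \quad\text{for } |z-(\beta-r)|\le\frac r2\,, \qquad\quad \Gamma_n(r)\le CG_n^*(\beta-r).
\end{equation}

The next statement is where non-self-adjoint perturbations are needed.

\begin{proposition}\label{prweak}
For each $Q$, $s>0$, and $0<r\le R$
\begin{equation}\label{weak}
\fn\bigl(s,K_Q(\beta-r)\bigr)\le\frac Cs\sum_{n\in Q}d_n\Gamma_n(r).
\end{equation}
\end{proposition}
\begin{proof}
Let $\kappa_j$ be the eigenvalues of $K_Q(\beta-r)$. Theorem \ref{thdet} for the perturbation $is^{-1}DP_Q$ yields
$$ \frac12\sum_j\log\bigl(1+s^{-2}\kappa_j^2\bigr)=\log\bigl|\det\bigl(I+is^{-1}K_Q(\beta-r)\bigr)\bigr|
\le\frac6s\sum_{n\in Q}d_nG_n^*(\beta-r), $$
and it remains to apply \eqref{comp}.
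\end{proof}

Denote by $N_Q(r)$ the number of eigenvalues of $H_Q$ in $[\beta-2r,\beta+2r]$. It plays the role of the length of $Q$ on the scale $r$.
If $Q_i$ are disjoint subintervals of $Q$, then
\begin{equation}\label{super}
N_Q(r)\ge\sum_i\bigl(N_{Q_i}(r)-2\bigr).
\end{equation}
Indeed, in the corresponding spectral subspace of $H_{Q_i}$ take the vectors $u$ that vanish at both ends of $Q_i$. For them $H_Qu=H_{Q_i}u$.
So $\|(H_Q-\beta)u\|\le2r\|u\|$ on the orthogonal sum of these subspaces, and the min-max principle applies.

We show that the Green matrix decays across long intervals, and that on short intervals it does not grow, up to a finite rank, as we
approach the edge.

\begin{proposition}\label{prlong}
For $n<m$ and $0<r\le R$
\begin{equation}\label{decay}
|G_{nm}(\beta-r)|\le C\sqrt{\Gamma_n(r)\Gamma_m(r)}\,\exp\bigl(-cN_{(n,m)}(r)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
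Write $M:=\sqrt{\Gamma_n(r)\Gamma_m(r)}$, $N:=N_{(n,m)}(r)$. The function $G_{nm}$ is analytic in the disk $|z-(\beta-r)|\le r/2$, and
$|G_{nm}|\le CM$ there by \eqref{off} and \eqref{comp}. By \eqref{iden},
$$ -p_{nm}G_{nm}=G_n\cdot\bigl(G_m-G_{nm}^2/G_n\bigr). $$
The last factor is the $(m,m)$ entry of the resolvent of $H$ with the $n$-th row and column deleted. So both factors are Cauchy transforms of
positive measures, and \eqref{harn} implies
$$ |(p_{nm}G_{nm})(x+2iy)|\le C|(p_{nm}G_{nm})(x+iy)|, \qquad y>0. $$
Let $z=x+2iy$ lie on the boundary of the disk, with $\im z\ge r/4$. Such points fill a third of the circle, and $x+iy$ is in the disk. We have
$$ \left|\frac{p_{nm}(x+iy)}{p_{nm}(x+2iy)}\right|^2=\prod_{t\in\sigma(H_{(n,m)})}\frac{(x-t)^2+y^2}{(x-t)^2+4y^2}\le e^{-cN}, $$
since each factor is less than one, and $N$ of them have $|x-t|\le4r\le32y$. Thus $|G_{nm}|\le CMe^{-cN/2}$ on a third of the circle.
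Now \eqref{decay} follows from the mean value inequality for $\log|G_{nm}|$.
\end{proof}

\begin{proposition}\label{prshort}
Let $N_Q(r)\le2$ and $0<r'\le r\le R$. Then
\begin{equation}\label{short}
\fn\bigl(1,K_Q(\beta-r')\bigr)\le16+C\sum_{n\in Q}d_n\Gamma_n(r).
\end{equation}
\end{proposition}
\begin{proof}
Put $x:=\beta-r$, $x':=\beta-r'$, $\zeta:=\beta+ir$. We impose at most $8$ linear conditions on $f\in\ell^2(Q)$. First, $f$ belongs to the
spectral subspace of $H_Q$ for the complement of $[\beta-2r,\beta+2r]$. On this subspace $(H_Q-z)^{-1}$ is defined for $z=x,x',\zeta$.
Second, the three vectors $(H_Q-z)^{-1}f$ vanish at both ends of $Q$. Extended by zero, they then coincide with $G(z)f$. So, at these three
points, $\langle G(z)f,f\rangle$ agrees with the Cauchy transform of a positive measure carried by the complement of $[\beta-2r,\beta+2r]$.
Applying \eqref{harn} twice with $A=2$, we find
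$$ \bigl|\langle(G(x')-G(x))f,f\rangle\bigr|\le12\im\langle G(\zeta)f,f\rangle. $$

Take $f=D^{1/2}h$. For $h$ in a subspace of $\ell^2(Q)$ of codimension at most $8$
$$ |\langle K_Q(x')h,h\rangle|\le|\langle K_Q(x)h,h\rangle|+12\langle Bh,h\rangle, \qquad B:=P_QD^{1/2}\im G(\zeta)D^{1/2}P_Q. $$
Hence $|\langle K_Q(x')h,h\rangle|<\|h\|^2$ for all $h\ne0$ in a subspace of codimension at most
$$ 8+\fn(1/2,K_Q(x))+\fn(1/24,B), $$
and $\fn(1,K_Q(x'))$ is at most twice this number. The operator $B$ is nonnegative, with the trace at most $\sum_{n\in Q}d_n\Gamma_n(r)$.
Together with \eqref{weak} this proves \eqref{short}.
\end{proof}

{\it Proof of Theorem \ref{thlt}}.

Define $R=r_0>r_1>\dots$ by $\p(r_k)=\p_k:=2^{-k}\p(R)$, and put
$$ \mu(Q):=\sum_{n\in Q}d_n\sup_{0<r\le R}\p(r)\Gamma_n(r), \qquad\text{so that}\quad \sum_{n\in Q}d_n\Gamma_n(r_k)\le\frac{\mu(Q)}{\p_k}\,. $$
Let $Q_*$ be a finite interval that contains the support of $(d_n)$. We may assume that $\mu(Q_*)<\infty$. Proposition \ref{prbs} for the
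intervals $[\beta-r_k,\beta-r_{k+1}]$ gives
$$ \sum_{\lambda\in\sigma(J)\cap[\beta-R,\beta)}\p(\beta-\lambda)\le6\sum_{k\ge0}\p_k\,\fn\bigl(1,K(\beta-r_k)\bigr). $$
In view of \eqref{comp}, it suffices to show that the last sum is at most $C\mu(Q_*)$.

For an interval $Q$ let
$$ \ell(Q):=\max\{\p_k: \ N_Q(r_k)\le2\}, $$
and $\ell(Q):=0$ if there is no such $k$. We split $Q_*$ into consecutive {\it cells}, going from left to right. A cell $Q$ is extended site by site
until, for the first time,
\begin{equation}\label{stop}
\mu(Q)\ge\ell(Q),
\end{equation}
or until $Q_*$ is exhausted. So \eqref{stop} holds for all cells, except possibly the last one. The partition does not depend on $k$.

We claim that for each cell $Q$ and each $k$
\begin{equation}\label{cell}
\fn\bigl(1,K_Q(\beta-r_k)\bigr)\le C.
\end{equation}
Let $Q'$ be $Q$ without its last site. The rank of $K_Q-K_{Q'}$ is at most $2$, so we may assume that $Q'\ne\emptyset$, and prove \eqref{cell}
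for $Q'$. By the construction, $\mu(Q')<\ell(Q')$, and so $\ell(Q')=\p_j$ for some $j$. If $k\le j$, then $\mu(Q')<\p_k$, and \eqref{weak}
applies. If $k>j$, we use \eqref{short} with $r=r_j$, $r'=r_k$.

Now fix $k$, and write $K=K(\beta-r_k)$. Let $\eta\in(0,1)$ be a small absolute constant. Call a cell {\it light} if $\mu(Q)<\eta\p_k$, and
{\it heavy} otherwise. Let $Q_1,Q_2,\dots$ be the light cells in their natural order, and $P:=\sum P_{Q_i}$. A light cell that satisfies
\eqref{stop} has $\ell(Q)<\p_k$, and so $N_Q(r_k)\ge3$. By \eqref{super},
$$ N_{(n,m)}(r_k)\ge j-i-1, \qquad n\in Q_i, \quad m\in Q_j, \quad i<j. $$
We estimate the blocks of $PKP$ by their Hilbert--Schmidt norms. From \eqref{decay}, and \eqref{comp} for the diagonal entries, we obtain
$$ \|P_{Q_i}KP_{Q_j}\|\le Ce^{-c|i-j|}\,\frac{\sqrt{\mu(Q_i)\mu(Q_j)}}{\p_k}\le C\eta\,e^{-c|i-j|}. $$
By the Schur test, $\eta$ can be chosen so that $\|PKP\|<1$.

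It follows from \eqref{pair}, by passing to the real limit, that $P_QK(I-P_Q)$ has rank at most $2$ for each interval $Q$. Let $h_k$ be the
number of heavy cells. Splitting them off one by one, we see that $K$ differs from the orthogonal sum
$$ PKP\oplus\bigoplus_{Q\ \rm heavy}K_Q $$
by an operator of rank at most $4h_k$. So \eqref{cell} implies $\fn(1,K)\le Ch_k$. Finally,
$$ \sum_{k\ge0}\p_kh_k=\sum_Q\ \sum_{k:\ \p_k\le\mu(Q)/\eta}\p_k\le\frac2\eta\sum_Q\mu(Q)=\frac2\eta\,\mu(Q_*), $$
as required. \qed

\smallskip

{\it Proof of Corollary \ref{coriff}}.

Clearly, $(a)$ implies $(b)$. If $G_n(x)\ne0$, the perturbation in $(b)$ with $v=-1/G_n(x)$ produces the eigenvalue $x$, so $(b)$ implies $(c)$.

Let the supremum in $(c)$ be equal to $A$. For $0<y\le R/2$
$$ G_n(\beta-y)-G_n(\beta-2y)=\int\frac{y\,d\nu_n(t)}{(t-\beta+y)(t-\beta+2y)}\ge\frac14\im G_n(\beta+iy). $$
Hence, by \eqref{harn},
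$$ |G_n(\beta+iy)|\le|G_n(\beta-y)|+6\im G_n(\beta+iy)\le\frac{CA}{\p(y)}\,. $$
For an unbounded gap this holds for all $y>0$. For a bounded one we also have $|G_n(\beta+iy)|\le2/R$ when $y\ge R/2$. In both cases
$\p(r)\Gamma_n(r)$ is bounded uniformly in $n$ and $r$, and $(a)$ follows from \eqref{comp} and \eqref{mainlt}. \qed

\section{Jacobi operators with infinitely many gaps}
\label{s3}

Let $E$ be a homogeneous set, $e_-:=\min E$, $e_+:=\max E$, and let $\gamma_k=(\alpha_k,\beta_k)$ be its inner gaps. The function $g$ is
continuous, vanishes on $E$, and is concave in each gap. We need the following known facts.

\smallskip

{\bf A} (Sodin and Yuditskii \cite{soyu97}). The Parreau--Widom condition $\sum_k\max_{\gamma_k}g<\infty$ holds. Each $H\in\ct_E$ is almost
periodic, and for each $n$ there are points $x_k\in[\alpha_k,\beta_k]$ such that
\begin{equation}\label{prod}
|G_n(z)|=\frac1{\sqrt{|z-e_-||z-e_+|}}\prod_k\frac{|z-x_k|}{\sqrt{|z-\alpha_k||z-\beta_k|}}\,.
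\end{equation}
Every choice of $\{x_k\}$ occurs for $n=0$ and some $H\in\ct_E$. The same formula gives $|\nabla g(z)|$ if $x_k$ are the critical points of $g$.

\smallskip

{\bf B} (Peherstorfer and Yuditskii \cite{peyu03}, Christiansen \cite{ch12}). Let $J$ be a self-adjoint, semi-infinite Jacobi operator with the
off-diagonal entries $a_n(J)>0$, $\sigma_{ess}(J)=E$, and $\cb(J)<\infty$. Put $W_n:=a_1(J)\cdots a_n(J)/\capa(E)^n$. Then $\cz(J)>-\infty$ if
and only if $\limsup W_n>0$. In this case $\log W_n$ is bounded, and
\begin{equation}\label{sumrule}
\log W_n=\cb(J)-\cb(J^{(n)})+\frac12\bigl(\cz(J)-\cz(J^{(n)})\bigr),
\end{equation}
where $J^{(n)}$ is $J$ with the first $n$ rows and columns removed. For $H\in\ct_E$ the operator $H_+$ belongs to the Szeg\H{o} class.

\smallskip

{\bf C} (Killip and Simon \cite[Section 5]{kisi03}). The relative entropy $\cz$ is upper semicontinuous with respect to the weak convergence
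of spectral measures.

\smallskip

{\it Proof of Theorem \ref{thnev}}.

$(i)$. Let $x\in\gamma_j$, $z=x+iy$. For $k\ne j$ the $k$-th factor in \eqref{prod} is at most
$(1+|\gamma_k|/\dist(\gamma_j,\gamma_k))^{1/2}$, and the $j$-th one is at most $(|\gamma_j|/r(x))^{1/2}$. The same bounds hold for the factors
$|z-e_\pm|^{-1/2}$, which we attribute to the two outer intervals of unit length. Therefore,
\begin{equation}\label{gb}
G_n^*(x),\ |g'(x)|\le\sqrt{\frac{|\gamma_j|\Lambda_j}{r(x)}}\,, \qquad g(x)\le2\sqrt{|\gamma_j|\Lambda_j\,r(x)}\,.
\end{equation}
For the outer intervals these bounds remain valid on the whole unbounded gaps. We apply Theorem \ref{thlt} in the $j$-th gap with
$\p(r)=2\sqrt{|\gamma_j|\Lambda_jr}$. The supremum in \eqref{mainlt} is at most $2|\gamma_j|\Lambda_j$, and summation over $j$ gives \eqref{ltgreen}.

Now let $J$ be semi-infinite, $J-H_+\in\cs_1$. Extend $J-H_+$ by zero to an operator $V$ on $\ell^2(\bz)$. The operator $H+V$ differs by
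rank $2$ from an orthogonal sum in which $J$ is a summand. So in each subinterval of a gap $J$ has at most two more eigenvalues than $H+V$.
The sets $\{g>t\}$ meet each gap in an interval, and integration in $t$ shows that
$$ \cb(J)\le C\Lambda\|V\|_1+2\sum_k\max_{\gamma_k}g+4\max_{\sigma(J)}g<\infty. $$
By {\bf B}, $\log W_n$ is bounded for $H_+$, and in particular $\inf_{n\ge1}a_n>0$. Hence the product $\prod a_n(J)/a_n$ converges to a positive
limit, so $\log W_n$ is bounded for $J$ as well. Again by {\bf B}, $\cz(J)>-\infty$.

$(ii)$. The set $E$ has no isolated points, so each factor in \eqref{lam} is finite. As $\Lambda_j=\infty$, one of the endpoints $e\in E$ of
$\gamma_j$ satisfies
$$ \prod_{k\ne j}\Bigl(1+\frac{|\gamma_k|}{\dist(e,\gamma_k)}\Bigr)=\infty, $$
the product being taken over the inner gaps. Choose $H\in\ct_E$ so that, for $n=0$, each $x_k$ is the endpoint of $\gamma_k$ farthest from $e$.
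For $x\in\gamma_j$ close to $e$, \eqref{prod} gives
$$ |G_0(x)|\ge\frac c{\sqrt{|x-e|}}\prod_{k\ne j}\Bigl(1+\frac{|\gamma_k|}{\dist(x,\gamma_k)}\Bigr)^{1/2}. $$
Next, $g(x)\ge c\sqrt{|x-e|}$, by comparison with the Green function for the larger set $[e_-,e_+]\setminus\gamma_j$. So
\begin{equation}\label{blow}
g(x)|G_0(x)|\to\infty, \qquad x\to e, \quad x\in\gamma_j.
\end{equation}

We claim that, given a finitely supported $v$ and $\eta,M>0$, there is a finitely supported $\tilde v$ with $\|\tilde v-v\|_{\ell^1}\le2\eta$ and
$\cb(H_++\tilde v)\ge M$. By \eqref{blow}, we can pick $x\in\gamma_j$ so that $s:=-1/G_0(x)$ satisfies $|s|\le\eta$ and $g(x)\ge2M|s|/\eta$.
Put $N:=\lceil\eta/|s|\rceil$, and take $\tau>0$ so that $g\ge g(x)/2$ on $[x-\tau,x+\tau]\subset\gamma_j$. Since $x$ is an eigenvalue of
$H+s\langle\cdot,e_0\rangle e_0$, there is a finitely supported unit vector $u$ with
$$ \|(H+s\langle\cdot,e_0\rangle e_0-x)u\|<\tau. $$
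By almost periodicity, for arbitrarily large $n$ the same is true with $e_0$ and $u$ shifted by $n$. Take $N$ such sites, far from the origin,
from $\supp v$, and from each other, and let $\tilde v$ be $v$ with $s$ added at these sites. The shifted vectors have disjoint supports, and so
do their images under $H_++\tilde v-x$. Hence $H_++\tilde v$ has at least $N$ eigenvalues in $[x-\tau,x+\tau]$. As $N|s|\le2\eta$ and
$Ng(x)/2\ge M$, the claim follows.

For finitely supported $v$ the sum $\cb(H_++v)$ is finite by the Parreau--Widom condition. By {\bf B}, $H_++v$ is in the Szeg\H{o} class, and
\eqref{sumrule} with large $n$ shows that
$$ \cb(H_++v)+\frac12\cz(H_++v)=\cb(H_+)+\frac12\cz(H_+). $$
So the sets
$$ \{v\in\ell^1(\bn): \ \cb(H_++v)>M, \ \ \cz(H_++v)<-M\}, \qquad M\in\bn, $$
are dense in the real space $\ell^1(\bn)$. They are open by {\bf C} and lower semicontinuity of $\cb$. The Baire theorem completes the proof. \qed

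\smallskip

{\it Proof of Theorem \ref{thcan}}.

The constants below depend on $\{\ep_k\}$. After $l$ steps there remain $2^l$ intervals of level $l$, each of length $t_l$, where
$c2^{-l}\le t_l\le2^{-l}$. The $2^{l-1}$ gaps of generation $l$ have length $\ep_lt_{l-1}$.

The first $2^s$ gaps of generation $l$ lie in $[0,t_{l-1-s}]$, so the $i$-th one lies in $[0,4i2^{-l}]$. For the outer interval
$\gamma_j=(-1,0)$ this gives
$$ \log\Lambda_j\ge\int_{(0,1)\setminus E}\frac{dt}t\ge c\sum_l\ep_l\sum_{i=1}^{2^{l-1}}\frac1i\ge c\sum_l l\ep_l. $$
If the last series diverges, Theorem \ref{thnev}, $(ii)$, applies.

Let $\sum l\ep_l<\infty$, and let $\gamma_j$ be a gap of generation $k$, or an outer interval ($k=0$). For $1\le l<k$, the {\it $l$-th ancestor} of
$\gamma_j$ is the middle gap of that interval of level $l-1$ which contains $\gamma_j$. Among the gaps of generation $l\ge1$, other than
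$\gamma_j$ and its ancestors, the $i$-th one on either side of $\gamma_j$ is at a distance at least $it_l$ from it. So their total contribution to
$\log\Lambda_j$ is at most $C\sum l\ep_l$. In particular, $\Lambda_j<\infty$ for $k=0,1$.

For $k\ge2$ it remains to take into account the ancestors and the outer intervals. The interval of level $k-1$ that contains $\gamma_j$ is
determined by a word of $k-1$ letters ``left'' and ``right''. Split the word into maximal runs of equal letters, ending at the positions
$l_1<\dots<l_s=k-1$, and put $l_0:=0$, $\ep_0:=1$. Regard the nearer outer interval as the ancestor with the number $0$; the other one is at a
distance at least $t_1$. For $0\le i<s$ the distance from $\gamma_j$ to its $l_i$-th ancestor is at least $t_{l_{i+1}+1}$. For all other $l$ the
distance to the $l$-th ancestor is at least $t_{l+1}$, so the corresponding factor in \eqref{lam} is at most $1+C\ep_l$. Thus
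$$ \Lambda_j\le C\prod_{i=0}^{s-1}\bigl(1+C\ep_{l_i}2^{l_{i+1}-l_i}\bigr)=C2^{k-1}\prod_{i=0}^{s-1}\bigl(2^{l_i-l_{i+1}}+C\ep_{l_i}\bigr). $$
Let $u_m$ be the sum of the latter products over all sequences $0=l_0<\dots<l_s=m$. Each sequence comes from two words, so the sum of
$|\gamma_j|\Lambda_j$ over generation $k$ is at most $C\ep_ku_{k-1}$. We have
$$ u_0=1, \qquad u_m=\sum_{l<m}\bigl(2^{l-m}+C\ep_l\bigr)u_l. $$
The numbers $U_m:=\max_{l\le m}u_l$ satisfy $U_m\le U_{m-1}+C\sum_{l<m}\ep_lU_l$, and so
$$ \frac{U_m}{m+1}\le1+C\sum_{l<m}(l+1)\ep_l\,\frac{U_l}{l+1}\,. $$
By the discrete Gronwall inequality, $U_m\le C(m+1)$. Hence $\Lambda\le C+C\sum k\ep_k<\infty$, and Theorem \ref{thnev}, $(i)$, applies. \qed

\begin{corollary}
Let $H$ be the almost Mathieu operator \eqref{amo}, and $E=\sigma(H)$. Then \eqref{ltgreen} holds with $\Lambda<\infty$, and each self-adjoint
Jacobi operator $J$ with $J-H_+\in\cs_1$ belongs to the Szeg\H{o} class.
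\end{corollary}
\begin{proof}
Label the inner gaps by $k\in\bz\setminus\{0\}$ so that the integrated density of states equals $k\alpha$ modulo $1$ on $\gamma_k$, and give the
label $0$ to the outer intervals. By Leguil, You, Zhao and Zhou \cite{lyzz}, $E$ is homogeneous, and $|\gamma_k|\le Ce^{-c|k|}$. The Lyapunov
exponent vanishes on $E$ \cite{boji02}, so $H\in\ct_E$ by the Kotani theory, see \cite[Chapter 5]{te00} (the reflectionless property passes from
almost every $\theta$ to all $\theta$ by continuity). The integrated density of states is $1/2$-H\"older continuous \cite{avji11}. With the
Diophantine condition this gives $\dist(\gamma_j,\gamma_k)\ge c(1+|j|+|k|)^{-b}$ for some $b>0$. Therefore,
$$ \log\Lambda_j\le\sum_k\log\bigl(1+Ce^{-c|k|}(1+|j|+|k|)^b\bigr)\le C\log^2(2+|j|), $$
and $\Lambda<\infty$.
\end{proof}

\begin{remark}
For a single gap, Corollary \ref{coriff} gives a necessary and sufficient condition with no restriction on $H$. For the sum over all gaps,
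Theorem \ref{thnev} leaves undecided those homogeneous sets for which each $\Lambda_j$ is finite, but $\sum|\gamma_j|\Lambda_j=\infty$. We do not
know whether the Nevai property of such sets can still be tested on perturbations of one diagonal entry.
\end{remark}

\end{document}
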